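\documentclass[a4paper,12pt,oneside]{book}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}

\newcommand{\M}{\mathbf{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bO}{\mathrm{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{A SHORT PROOF OF THE ASYMPTOTIC EXPANSION IN THE ERD\H{O}S--TUR\'AN LAW}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

\section*{Actuality}
The logarithm of the order of a random permutation is asymptotically normal. Zacharovas \cite{Z} found the first correction to the normal law, and hence the exact rate of convergence. He did the same for permutations that are $k$-th powers and for the degree of the splitting field of a random polynomial.

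His proofs are long. A Tauberian theorem for Voronoi means leads to mean value theorems for multiplicative functions, which control the characteristic function near the origin. A separate argument treats large arguments, and a series of covariance estimates is extracted from generating functions. For $k$-th powers these steps are carried out again, with contour integration.

\section*{Aims and problems}
We give one short proof of all three expansions (Theorems 3, 5 and 7 of \cite{Z}), with the same remainder term. In the statement for $k$-th powers we also correct a constant. No result proved in \cite{Z} is used. Its mean value theorems and its formulas for the expectation are not needed, and we do not reprove them.

\section*{Methods}
Cycle counts are independent Poisson variables conditioned on an event of probability about $1/n$. After one cycle is removed, the conditioning event has probability bounded away from zero. Second moment bounds for independent variables therefore pass to permutations at the cost of a constant, and the bound we need follows in a few lines from the Poincar\'e inequality. The new event also hardly depends on the short cycles, so the characteristic function factors and Taylor's formula gives its expansion.

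\section*{Novelty}
The expansions are due to Zacharovas; our contribution is the proof. The comparison of the order with the product of the cycle lengths goes back to Erd\H{o}s and Tur\'an \cite{ET}; see also \cite{DP}. The conditioning relation and the size-bias identity behind Lemma~\ref{remove} are standard \cite{ABT}. Cutting the lengths at $n/\log^c n$ is a familiar device, used for example in \cite{SZ}.

The closest earlier argument is that of Barbour and Tavar\'e \cite{BT}. They also work with independent Poisson variables, and the use of Chebyshev's inequality that produces the exponent $2/3$ is theirs. Their proof relies on covariance estimates and has an error as large as the correction term. The use of the Poincar\'e inequality in this problem, and the passage to the Poisson model by removing a cycle, which preserves the correction term, are new as far as we know.

\section*{Results}
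For a vector $a=(a_1,\dots,a_n)$ of nonnegative integers put
$$
O_n(a)=\operatorname{lcm}\{j: a_j>0\},\qquad P_n(a)=\prod_{j\le n}j^{a_j},
$$
with $O_n(0)=1$. If $\alpha_j(\sigma)$ counts the cycles of length $j$ in $\sigma\in S_n$, then $\sigma$ has order $O_n(\alpha)$. We write $\PP$, $\M$ and $\D$ for probability, mean and variance, and $\Phi$ for the standard normal distribution function.

Erd\H{o}s and Tur\'an \cite{ET} proved the central limit theorem for $\log O_n(\alpha)$. Shorter proofs of it were given in \cite{DP} and \cite{AT}. Nicolas \cite{N} estimated the rate of convergence, and Barbour and Tavar\'e \cite{BT} obtained the rate $\bO(\log^{-1/2}n)$. The main theorem of \cite{Z} goes beyond this order.

\begin{thm}\label{main}
Let $\sigma$ be uniformly distributed on $S_n$, $n\ge3$. Then
\begin{multline*}
\sup_{x\in\mathbb R}\left|\PP\left(\frac{\log O_n(\alpha)-\M\log O_n(\alpha)}{(1/\sqrt3)\log^{3/2}n}<x\right)-\Phi(x)-\frac{3^{3/2}}{24\sqrt{2\pi}}\,\frac{(1-x^2)e^{-x^2/2}}{\sqrt{\log n}}\right|\\
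\ll\left(\frac{\log\log n}{\log n}\right)^{2/3}.
\end{multline*}
\end{thm}

Next choose a monic polynomial of degree $n$ over $\mathbb F_q$ uniformly. Let $\xi_j$ count its irreducible factors of degree $j$, with multiplicity. Its splitting field has degree $O_n(\xi)$.

\begin{thm}\label{poly}
Theorem~\ref{main} remains true with $\xi$ in place of $\alpha$, and the implied constant does not depend on $q$.
\end{thm}

Finally let $S_n^{(k)}=\{\tau^k:\tau\in S_n\}$. On this set the central limit theorem is due to Pavlov \cite{P}.

\begin{thm}\label{powers}
Fix $k\ge1$ and put $\theta=\phi(k)/k$, where $\phi$ is Euler's function. Let $\sigma$ be uniformly distributed on $S_n^{(k)}$, $n\ge3$. Then
\begin{multline*}
\sup_{x\in\mathbb R}\left|\PP\left(\frac{\log O_n(\alpha)-\M\log O_n(\alpha)}{\sqrt{\theta/3}\,\log^{3/2}n}<x\right)-\Phi(x)-\sqrt{\frac3\theta}\,\frac{(1-x^2)e^{-x^2/2}}{8\sqrt{2\pi\log n}}\right|\\
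\ll_k\left(\frac{\log\log n}{\log n}\right)^{2/3}.
\end{multline*}
\end{thm}

Theorem 7 of \cite{Z} is printed with $1-8C_0-x^2$ in place of $1-x^2$, where
$$
C_0=\theta\int_0^1\frac{(1-y)^{\theta-1}-1}{y}\,dy .
$$
For $k>1$ we have $C_0>0$, so the two statements are incompatible. The cause is the centering: the computation in \cite{Z} centers $\log P_n(\alpha)$ at $\frac\theta2\log^2n$, while the mean found there is larger by $C_0\log n+\bO(1)$. Replacing $x$ by $x-C_0\sqrt{3/(\theta\log n)}$ in Theorem~\ref{powers} shows that the printed formula holds, with the same remainder, for the centering $\M\log O_n(\alpha)-C_0\log n$.

\chapter{Independent cycle counts}

\section{Removal of a cycle}
Throughout, $k$ is fixed, implied constants depend on $k$ only, and $n$ is large. Put
$$
L=\log n,\quad \lambda=\log L,\quad \theta=\frac{\phi(k)}k,\quad B=\sqrt{\frac{\theta L^3}{3}},\quad \kappa=\frac{\theta L^4}{24B^3}=\frac18\sqrt{\frac3{\theta L}} .
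$$
The approximating function in our theorems and its Fourier--Stieltjes transform are
$$
G(x)=\Phi(x)+\kappa\,\frac{(1-x^2)e^{-x^2/2}}{\sqrt{2\pi}},\qquad g(t)=e^{-t^2/2}\bigl(1+\kappa(it)^3\bigr).
$$
Let $A=\{1\le j\le n:(j,k)=1\}$. Comparison with an integral in each residue class gives
\begin{equation}\label{sums}
\sum_{j\in A,\ j\le x}\frac{\log^rj}{j}=\frac{\theta\log^{r+1}x}{r+1}+\bO(1)\qquad(1\le x\le n,\ r=0,\dots,4).
\end{equation}

Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, where $Z_j$ is Poisson with mean $1/j$ for $j\in A$, and $Z_j=0$ otherwise. Put $T=\sum jZ_j$. By Cauchy's formula, $S_N$ contains $N!/\prod j^{a_j}a_j!$ permutations with cycle counts $a$, provided $\sum ja_j=N$. Hence, for $N\le n$, the law of $Z$ given $T=N$ is that of the cycle counts of a uniform permutation of $N$ points whose cycle lengths are all coprime to $k$.

We write $\M(X;\EE)$ for $\M(X\mathbf 1_{\EE})$ and $e_j$ for the $j$-th unit vector. The formula for the Poisson probabilities shows that, for every function $F\ge0$,
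\begin{equation}\label{bias}
\M\bigl(jZ_jF(Z)\bigr)=\M F(Z+e_j)\qquad(j\in A).
\end{equation}

\begin{lem}\label{remove}
For $m\ge1$, the law of $Z$ given $T=m$ equals the law of $Z+e_{m-T}$ given $m-T\in A$. Moreover,
\begin{align}
m\,\PP(T=m)&=\PP(m-T\in A)\le1 &&(m\ge1),\label{loc1}\\
\PP(T=m)&\ll n^{-\theta}(m+1)^{\theta-1} &&(0\le m\le n).\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Apply (\ref{bias}) to $F(Z)\mathbf 1_{T=m}$ and sum over $j\in A$:
$$
m\,\M\bigl(F(Z);\,T=m\bigr)=\M\bigl(F(Z+e_{m-T});\,m-T\in A\bigr).
$$
The case $F=1$ is (\ref{loc1}), and division by it gives the first assertion. By (\ref{loc1}) and (\ref{sums}),
$$
\max(m,1)\,\PP(T=m)\le\PP(T\le m)\le\PP(Z_j=0\text{ for all }j>m)\ll\Bigl(\frac{m+1}n\Bigr)^{\theta},
$$
which is (\ref{loc2}).
\end{proof}

For the rest of this chapter $N$ is an integer with $n-\sqrt n\le N\le n$, and
$$
J=N-T,\qquad \EE=\{J\in A\}=\{T<N,\ (J,k)=1\}.
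$$
All estimates are uniform in $N$. For Theorems~\ref{main} and~\ref{poly} the reader may take $k=\theta=1$ and $N=n$, so that $\EE=\{T<n\}$.

\section{Distribution of $\log P_n(Z)$}
We use Esseen's inequality in the following form.

\begin{thmabc}[{\cite[Chapter V]{Pe}}]\label{esseen}
Let $V$ be a random variable with characteristic function $f$. Let $G$ be a function of bounded variation with Fourier--Stieltjes transform $g$, such that $G(-\infty)=0$, $G(\infty)=1$ and $|G'|\le C$. Then, for every $L>0$,
$$
\sup_x|\PP(V<x)-G(x)|\ll\int_{-L}^{L}\frac{|f(t)-g(t)|}{|t|}\,dt+\frac CL .
$$
\end{thmabc}

Put
$$
U=\frac{\log P_n(Z)-\M\log P_n(Z)}B=\frac1B\sum_{j\in A}\Bigl(Z_j-\frac1j\Bigr)\log j .
$$

\begin{lem}\label{product}
We have $\PP(\EE)\gg1$. There is a number $u\ll1$, independent of $N$, such that
$$
\sup_x\bigl|\PP(U-u<x\mid\EE)-G(x)\bigr|\ll\frac\lambda L,\qquad \M(U-u\mid\EE)\ll\frac1L .
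$$
\end{lem}

\begin{proof}
Let $b=n/L^4$. Write $T=T_1+T_2$ and $U=U_1+U_2$, where the index $1$ refers to the terms with $j\le b$ and the index $2$ to the others.

\emph{1) Replacing the event.} Let $\FF=\{T_2<n\}$. Markov's inequality gives
$$
\PP(\FF)\ge\PP(Z_j=0\text{ for all }j>n/2)\;\PP\Bigl(\sum_{j\le n/2}jZ_j<n\Bigr)\ge\frac1{2e}.
$$
The event $\FF$ contains $\{T<N\}$. On their difference, either $T_1>n/L^2$ or $N\le T\le n+n/L^2$. Both events have probability $\bO(L^{-2})$, the first because $\M T_1\le b$ and the second by (\ref{loc1}).

Expand $\mathbf 1_{(m,k)=1}=\sum_{h=0}^{k-1}c_h\omega^{hm}$, where $\omega=e^{2\pi i/k}$, $c_0=\theta$ and $|c_h|\le1$. By independence,
\begin{equation}\label{factor}
\M(e^{itU};\EE)=\sum_{h=0}^{k-1}c_h\omega^{hN}f_h(t)\,\M\bigl(e^{itU_2}\omega^{-hT_2};\FF\bigr)+\bO(L^{-2}),
\end{equation}
where $f_h(t)=\M(e^{itU_1}\omega^{-hT_1})$.

\emph{2) The short cycles.} Let $|t|\le L$. We have
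$$
-\log|f_h(t)|=\sum_{j\in A,\ j\le b}\frac1j\left(1-\cos\Bigl(\frac{t\log j}B-\frac{2\pi hj}k\Bigr)\right).
$$
If $h\ne0$, keep only the terms with $\log j\le L^{1/3}$. For them $t\log j/B=o(1)$ and $k\nmid hj$, so the sum is $\gg L^{1/3}$ by (\ref{sums}). If $h=0$ and $|t|\ge L^{1/6}$, keep the terms with $\log j\le y:=\min(\log b,B/|t|)$. The sum is then $\gg t^2y^3/B^2\gg\min(t^2,B/|t|)\gg L^{1/3}$. Thus
\begin{equation}\label{decay}
f_h(t)\ll L^{-2}\qquad\text{unless $h=0$ and $|t|\le L^{1/6}$.}
\end{equation}
In the remaining case, Taylor's formula, (\ref{sums}) and $\log b=L-4\lambda$ give
\begin{align}
f_0(t)&=\exp\Bigl\{\sum_{j\in A,\ j\le b}\frac{e^{it\log j/B}-1-it\log j/B}{j}\Bigr\}\notag\\
&=\exp\Bigl\{-\frac{t^2}2+\kappa(it)^3+\bO\Bigl(\frac\lambda L(t^2+t^4)\Bigr)\Bigr\}
=g(t)+\bO\Bigl(\frac\lambda L(t^2+t^6)e^{-t^2/2}\Bigr).\label{taylor}
\end{align}
The last step uses that both terms after $-t^2/2$ are bounded for $|t|\le L^{1/6}$.

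\emph{3) The long cycles.} Since $\PP(\FF)\gg1$, (\ref{sums}) gives
$$
\M(U_2^2\mid\FF)\ll\M U_2^2=\frac1{B^2}\sum_{j\in A,\ j>b}\frac{\log^2j}j\ll\frac\lambda L .
$$
Put $u=\M(U_2\mid\FF)$. Then $u\ll1$ and
\begin{equation}\label{long}
\M\bigl(e^{it(U_2-u)}\mid\FF\bigr)=1+\bO(t^2\lambda/L).
\end{equation}

\emph{4) Smoothing.} By (\ref{decay}), the terms with $h\neq0$ in (\ref{factor}) can be dropped. Taking $t=0$ we find $\PP(\EE)=\theta\,\PP(\FF)+\bO(L^{-2})\gg1$. Therefore
$$
f(t):=\M\bigl(e^{it(U-u)}\mid\EE\bigr)=f_0(t)\,\M\bigl(e^{it(U_2-u)}\mid\FF\bigr)+\bO(L^{-2}).
$$
Now (\ref{decay})--(\ref{long}), and the bound $g(t)\ll L^{-2}$ for $|t|\ge L^{1/6}$, yield
\begin{equation}\label{fg}
f(t)-g(t)\ll\frac\lambda L(t^2+t^6)e^{-t^2/2}+\frac1{L^2}\qquad(|t|\le L).
\end{equation}
Also $\M((U-u)^2\mid\EE)\ll\M U^2+u^2\ll1$, so that
\begin{equation}\label{zero}
f(t)-g(t)=it\,\M(U-u\mid\EE)+\bO(t^2).
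\end{equation}
Comparing (\ref{fg}) and (\ref{zero}) at $t=1/L$ gives the bound for the mean. Finally apply Theorem~\ref{esseen}, using (\ref{zero}) for $|t|\le1/L$ and (\ref{fg}) for $1/L<|t|\le L$.
\end{proof}

\section{Closeness of $\log O_n$ and $\log P_n$}
The next statement is the Poincar\'e inequality for the Poisson distribution.

\begin{thmabc}[{\cite[Theorem 18.7]{LP}}]\label{poincare}
If $Z$ has independent Poisson coordinates with means $\mu_j$, and $F(Z)$ is square integrable, then
$$
\D F(Z)\le\sum_j\mu_j\,\M\bigl(F(Z+e_j)-F(Z)\bigr)^2 .
$$
\end{thmabc}

This is elementary: if $F$ has coefficients $c_r$ in the orthonormal basis of products of Charlier polynomials, the two sides equal $\sum_{r\ne0}c_r^2$ and $\sum_r(r_1+\dots+r_n)c_r^2$.

Put $\Delta(a)=\log P_n(a)-\log O_n(a)$. Write $(\cdot,\cdot)$ and $[\cdot,\cdot]$ for the greatest common divisor and the least common multiple. Since $(j,m)[j,m]=jm$,
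\begin{equation}\label{gcd}
\Delta(a+e_j)-\Delta(a)=\log\bigl(j,O_n(a)\bigr)=\sum_{d\mid j,\ d\mid O_n(a)}\Lambda(d),
\end{equation}
where $\Lambda$ is von Mangoldt's function. On the event $J\ge1$ define
$$
R=\bigl(\Delta(Z)-\M\Delta(Z)\bigr)+\log\bigl(J,O_n(Z)\bigr)+\log\frac nJ .
$$

\begin{lem}\label{rest}
We have $\M(R^2\mid\EE)\ll L\lambda^2$.
\end{lem}

\begin{proof}
As $\PP(\EE)\gg1$, it suffices to prove $\M(X^2;J\ge1)\ll L\lambda^2$ for each of the three summands $X$ of $R$. Below, $d$ and $d'$ denote prime powers not exceeding $n$. Put $H=\sum_{j\le n}1/j$ and $w(d)=\Lambda(d)\min(1,H/d)$. Chebyshev's bound $\sum_{d\le x}\Lambda(d)\ll x$ and partial summation give
\begin{equation}\label{cheb}
\sum_{d'\le d}\frac{\Lambda(d')}{d'}\ll\log d,\qquad \sum_d\frac{w(d)\log d}d\ll\lambda^2,\qquad\sum_dw(d)\ll L^2.
\end{equation}

\emph{The first summand.} A prime power divides a least common multiple only if it divides one of the numbers. Hence
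\begin{equation}\label{union}
\mathbf 1_{d\mid O_n(Z)}\le\sum_{j\in A,\ d\mid j}Z_j ,
\end{equation}
and so $\PP(d\mid O_n(Z))\le\min(1,H/d)$. By Theorem~\ref{poincare} and (\ref{gcd}),
$$
\D\Delta(Z)\le2\sum_{j\le n}\frac1j\sum_{\substack{d'\le d\\ [d,d']\,\mid\, j}}w(d)\Lambda(d')\le2H\sum_dw(d)\sum_{d'\le d}\frac{\Lambda(d')}{[d,d']}.
$$
A prime power $d'\le d$ either divides $d$ or is coprime to it. The inner sum is therefore $\ll(\log d)/d$, and (\ref{cheb}) gives $\D\Delta(Z)\ll L\lambda^2$.

\emph{The second summand.} Let $\EE_d$ be the event that $J$ is a positive multiple of $d$. By (\ref{loc2}),
$$
\PP(\EE_d)\ll n^{-\theta}\sum_{0\le l\le n/d}(ld+1)^{\theta-1}\ll n^{-\theta}+\frac1d .
$$
If $j\in A$ and $d\mid j$, then (\ref{bias}) gives
$$
j\,\M(Z_j;\EE_d)=\PP(J-j\text{ is a positive multiple of }d)\le\PP(\EE_d).
$$
By (\ref{union}), it follows that $\M(\mathbf 1_{d\mid O_n(Z)};\EE_d)\le\min(1,H/d)\,\PP(\EE_d)$. The second summand lies between $0$ and $L$, so (\ref{gcd}) and (\ref{cheb}) give
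$$
\M\bigl(\log^2(J,O_n(Z));\,J\ge1\bigr)\le L\sum_dw(d)\,\PP(\EE_d)\ll L\lambda^2 .
$$

\emph{The third summand.} By (\ref{loc1}), $\PP(J=j)\ll1/n$ for $1\le j\le n/2$. Hence $\M(\log^2(n/J);J\ge1)\ll1+n^{-1}\sum_{j\le n/2}\log^2(n/j)\ll1$.
\end{proof}

\chapter{Erd\H{o}s--Tur\'an law}

\section{Permutations}
Put $\eps=(\lambda/L)^{2/3}$. Call a random variable $V$, depending on $n$, \emph{regular} if
$$
\sup_x|\PP(V<x)-G(x)|\ll\eps\qquad\text{and}\qquad\M V\ll\eps .
$$
Since $G'$ is bounded, $V-\M V$ is regular whenever $V$ is. For each of our theorems it is therefore enough to find a constant $a_n$ for which $(\log O_n-a_n)/B$ is regular.

\begin{lem}\label{perturb}
If $V$ is regular, and either $\M W^2\ll\eps^3$ or $\M|W|\ll\eps^2$, then $V+W$ is regular.
\end{lem}

\begin{proof}
In both cases $\M W\ll\eps$ and $\PP(|W|>\eps)\ll\eps$. It remains to use the boundedness of $G'$ in
\[
\PP(V<x-\eps)-\PP(|W|>\eps)\le\PP(V+W<x)\le\PP(V<x+\eps)+\PP(|W|>\eps).\qedhere
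\]
\end{proof}

\begin{prop}\label{core}
There is a number $a_n\ll L^2$ such that, conditionally on $T=N$, the variable $(\log O_n(Z)-a_n)/B$ is regular, uniformly for $n-\sqrt n\le N\le n$.
\end{prop}

\begin{proof}
Take $a_n=\M\log O_n(Z)+uB+L$. It is $\bO(L^2)$ by (\ref{sums}), since $O_n\le P_n$. By Lemma~\ref{remove}, we may replace $Z$ given $T=N$ with $Z+e_J$ given $\EE$. By (\ref{gcd}),
$$
\log O_n(Z+e_J)=\log P_n(Z)+\log J-\Delta(Z)-\log\bigl(J,O_n(Z)\bigr),
$$
that is,
$$
\frac{\log O_n(Z+e_J)-a_n}B=(U-u)-\frac RB .
$$
Given $\EE$, the variable $U-u$ is regular by Lemma~\ref{product}. The second moment of $R/B$ is $\ll\lambda^2/L^2=\eps^3$ by Lemma~\ref{rest}. Now apply Lemma~\ref{perturb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k=1$ and $N=n$ in Proposition~\ref{core}.
\end{proof}

\section{Polynomials}

\begin{proof}[Proof of Theorem~\ref{poly}]
Here $k=1$ and all polynomials are monic. Let $Q$ run over the positive powers of irreducible polynomials, and let $\delta(Q)$ be the degree of the irreducible factor of $Q$. Unique factorization, applied to a polynomial $P$ and to $X^{q^j}-X$, gives the classical identities
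$$
\sum_{Q\mid P}\delta(Q)=\deg P,\qquad\sum_{\deg Q=j}\delta(Q)=q^j .
$$
Choose $\sigma\in S_n$ uniformly. To each cycle, of length $j$ say, attach independently a polynomial $Q$ of degree $j$, chosen with probability $\delta(Q)q^{-j}$.

We claim that the product of the attached polynomials is uniformly distributed. This is trivial for $n=0$. For $n\ge1$, the cycle containing the point $1$ has a length uniform on $\{1,\dots,n\}$, and given this cycle the rest of $\sigma$ is uniform. By induction, the product equals a given $P$ of degree $n$ with probability
$$
\sum_{Q\mid P}\frac1n\cdot\frac{\delta(Q)}{q^{\deg Q}}\cdot\frac1{q^{n-\deg Q}}=\frac1{q^n}.
$$

Let $\xi$ be the vector of factor counts of this product. Call a cycle of length $j$ \emph{bad} if $\delta(Q)\ne j$. This has probability at most $q^{-j}\sum_{l\le j/2}q^l\le2^{1-j/2}$. Since $\delta(Q)$ always divides $j$, the difference $\log O_n(\alpha)-\log O_n(\xi)$ lies between $0$ and the sum of the logarithms of the lengths of the bad cycles. As $\M\alpha_j=1/j$,
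$$
\M\bigl|\log O_n(\alpha)-\log O_n(\xi)\bigr|\le\sum_{j\ge1}\frac{2^{1-j/2}\log j}j\ll1\ll B\eps^2 .
$$
The theorem follows from Proposition~\ref{core} and Lemma~\ref{perturb}.
\end{proof}

\chapter{Distribution of $\log O_n(\alpha)$ on $S_n^{(k)}$}

Let $q_k(j)$ be the largest divisor of $k$ all of whose prime factors divide $j$. We need the classical description of $k$-th powers.

\begin{thmabc}[{\cite{MP}; see also \cite[\S4.8]{W}}]\label{roots}
A permutation $\sigma\in S_n$ is a $k$-th power exactly when $q_k(j)$ divides $\alpha_j(\sigma)$ for every $j$.
\end{thmabc}

Here $q_k(j)=1$ if $(j,k)=1$, and $q_k(j)\ge2$ otherwise. Cycles of the second kind must thus occur at least in pairs, which makes them negligible.

\begin{proof}[Proof of Theorem~\ref{powers}]
Let $Z'=(Z'_1,\dots,Z'_n)$ be independent of $Z$ and have independent coordinates. For $j\in A$ put $Z'_j=0$. For $j\notin A$ let $Z'_j$ take the values $s=0,q_k(j),2q_k(j),\dots$ with probabilities proportional to $1/(j^ss!)$. Put
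$$
S=\sum_j jZ'_j,\qquad Y=\sum_jZ'_j\log j,\qquad\mathcal C=\{T+S=n\}.
$$
By Theorem~\ref{roots} and Cauchy's formula, $\alpha$ has the law of $Z+Z'$ given $\mathcal C$.

Since $Z'_j$ never equals $1$, we have $\M Z'_j\le\M (Z'_j)^2\ll j^{-2}$ and $1/\PP(Z'_j=0)=1+\bO(j^{-2})$. Consequently
$$
\PP(S=0)\gg1,\qquad\M Y\ll1,\qquad\M S\ll L,
$$
$$
\M(SY)=\M S\,\M Y+\sum_{j\le n} j\log j\,\D Z'_j\ll L^2 .
$$
By (\ref{loc1}) and Lemma~\ref{product} with $N=n$, we have $\PP(\mathcal C)\ge\PP(S=0)\,\PP(T=n)\gg1/n$. Further,
$$
n\,\PP(T=n-s)\ll1+sn^{-\theta}\qquad(s\ge0),
$$
by (\ref{loc1}) for $s\le n/2$ and by (\ref{loc2}) for $n/2<s\le n$. Hence, for every $F\ge0$,
$$
\M\bigl(F(Z')\mid\mathcal C\bigr)\ll\M\bigl(F(Z')(1+Sn^{-\theta})\bigr).
$$
In particular,
\begin{equation}\label{few}
\M(Y\mid\mathcal C)\ll1,\qquad\PP(S>\sqrt n\mid\mathcal C)\ll L\,(n^{-1/2}+n^{-\theta}).
\end{equation}

Let $V=(\log O_n(Z)-a_n)/B$. Given $\mathcal C$ and $S=s$, the vector $Z$ has the law of $Z$ given $T=n-s$. If $s\le\sqrt n$, then $V$ is regular under this law, uniformly in $s$, by Proposition~\ref{core}. For every $s\le n$, the conditional mean of $\log O_n(Z)$ is $\bO(L^2)$. This follows from the same proposition with $n$ and $N$ both replaced by $n-s$, and is trivial for bounded $n-s$. By (\ref{few}), the values $s>\sqrt n$ thus contribute $\bO(\eps)$ both to the distribution function and to the mean of $V$. So $V$ is regular given $\mathcal C$.

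Finally,
$$
0\le\log O_n(Z+Z')-\log O_n(Z)\le Y,
$$
and $\M(Y/B\mid\mathcal C)\ll1/B\ll\eps^2$ by (\ref{few}). Lemma~\ref{perturb} shows that $(\log O_n(Z+Z')-a_n)/B$ is regular given $\mathcal C$, as required.
\end{proof}

\chapter*{Conclusions}
All three expansions follow from Proposition~\ref{core}, which needs one characteristic function and one variance bound for independent Poisson variables. The correction term comes from the third cumulant of $\sum Z_j\log j$. The exponent $2/3$ in the remainder arises only from Chebyshev's inequality in Lemma~\ref{perturb}.

\end{document}
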